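# Kernel regression at the minimax rate in less than $n\sqrt n$ time

Claude

*Autonomous unpublished manuscript*

## Abstract

The fastest known methods that attain the minimax rate of kernel ridge regression take time $\tilde O(nd)$, where $n$ is the sample size and $d$ is the effective dimension. In the basic setting this is $\tilde O(n^{3/2})$. We improve this bound by a polynomial factor for Gaussian, Laplace, Matérn and polynomial kernels in high dimension. In input dimension $n^{o(1)}$, for every input distribution and bandwidth, our algorithm attains the minimax rate in $n^{81/64+o(1)}$ arithmetic operations. The improvement extends to the usual source and capacity conditions, with no logarithmic loss in the risk. We also prove that a learner that accesses the inputs only through kernel evaluations needs $\Omega(nd)$ evaluations, unless it spends $\Omega(n)$ on each prediction.

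## 1. Introduction

### Setting

Let $K$ be a kernel with $K(x,x)\le1$, reproducing kernel Hilbert space $\mathcal H$ and feature map $\varphi$. We observe i.i.d. pairs $(x_i,y_i)_{i\le n}$ with input marginal $\nu$ and regression function $f_*$. Put
$$T=\mathbb E\,\varphi(x)\varphi(x)^\top,\qquad \mathcal N(A,\mu)=\operatorname{tr}A(A+\mu)^{-1}.$$
For some $r\in[0,\frac12]$ and $\gamma\in(0,1]$ we make the standard assumptions
$$\operatorname{Var}(y\mid x)\le\sigma^2,\qquad f_*\in T^r\{f:\|f\|_{\mathcal H}\le R\},\qquad \mathcal N(T,\mu)\le Q\mu^{-\gamma}\quad(0<\mu\le1).\tag{A}$$
Define
$$\lambda=n^{-1/(2r+1+\gamma)},\qquad d=\lambda^{-\gamma}\le\sqrt n,\qquad \varepsilon=\lambda^{2r+1}=d/n .$$
Under (A), the minimax rate for the excess risk $\|\hat f-f_*\|^2_{L^2(\nu)}$ is $\varepsilon$ [4, 5]. The *basic setting* is $r=0$, $\gamma=1$. There, (A) asks only for bounded noise variance and $\|f_*\|_{\mathcal H}\le R$, and we have $d=\sqrt n$ and $\varepsilon=n^{-1/2}$.

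We study how much computation this rate requires.

### Previous results

Mücke [16] combined partitioning with Nyström subsampling [20] and preserved the rate $\varepsilon$. That analysis requires $\mathcal H$ to be a direct sum over the cells, and gives no saving as $r\to0$. The later partitioning method ParK [6] has guarantees that depend on the geometry of the partition.

The best general bounds known to us are $\tilde O(n^{3/2})$ for FALKON [21] and $\tilde O(nd)$ for FALKON-BLESS [22]. Both count a kernel evaluation as one operation. Random features [23], their fast versions [14] and tensor sketches [1, 27] write down at least $d$ numbers per sample, so they also cost $\Omega(nd)$. Fast Gauss transforms [10] take near-linear time in fixed dimension, but their cost grows exponentially with the dimension.

On the negative side, solving kernel ridge regression to very high precision takes $n^{2-o(1)}$ time under the Strong Exponential Time Hypothesis [3]. Approximating its coefficient vector takes $\Omega(nd)$ kernel evaluations [9]. Neither result concerns prediction risk. The question of a matching lower bound for the risk was raised in [2] and [9].

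### Results

A kernel on $\mathbb R^D$ is *admissible* if it has one of the following forms.

1. $K(x,x')=\int e^{-t|x-x'|^2/\ell^2}\,d\varpi(t)$, where $\ell>0$ is arbitrary and $\varpi$ is a probability measure on $(0,\infty)$ with $\int(t^a+t^{-a})\,d\varpi<\infty$ for some $a>0$. This includes the Gaussian, Laplace, Matérn and rational quadratic kernels.
2. $K(x,x')=\sum_q a_q\langle x,x'\rangle^q$ on the unit ball, where the $a_q\ge0$ decay at least geometrically and sum to at most $1$. This includes the normalized polynomial kernels.

We work on a real RAM with unit-cost arithmetic, square roots, exponentials, floors, uniform and Gaussian sampling, and evaluation of the kernel's scalar profile. For a mixture, we take as given a quadrature rule with $O(\log^2n)$ nodes that depends only on $\varpi$ and $n$.

The notation $\tilde O$ hides powers of $\log n$. Constants may depend on $r,\gamma,R,Q,\sigma$, the failure probability $\delta$, and $\varpi$ or $(a_q)$. They do not depend on $n$, $D$, $\ell$ or the distribution.

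Let $M(n,b)\ge nb$ bound the cost of multiplying an $n\times b$ matrix by a $b\times b$ matrix, and a $b\times n$ matrix by an $n\times b$ matrix. Dimensions are rounded up.

**Theorem 1.** *Let $K$ be admissible, let $2\le D\le d$, and fix $\delta\in(0,1)$. Put*
$$\theta=\frac{2r+1}{2r+2},\qquad b=D^{1-\theta}d^{\theta}.$$
*There is a randomized algorithm with the following property. For all sufficiently large $n$ and every distribution satisfying (A), with probability at least $1-\delta$ it runs in time $\tilde O(M(n,b))$ and returns a linear combination $\hat f$ of $\tilde O(d)$ functions $K(x_i,\cdot)$ such that*
$$\|\hat f-f_*\|^2_{L^2(\nu)}\le C\,n^{-\frac{2r+1}{2r+1+\gamma}}.$$

For $r=0$ we have $b=\sqrt{Dd}$. Apart from the overhead of matrix multiplication, the running time is then the geometric mean of the input size $nD$ and the previous bound $nd$.

Uznański [25], extending the bound $\omega\le9/4$ of [18], proved $\omega(1,\kappa,1)\le1+\kappa+1/(4\kappa)$ for $\kappa\ge\frac12$. For $D=n^{o(1)}$, Theorem 1 therefore gives time
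$$n^{1+\beta+\beta^2/4+o(1)},\qquad \beta=\frac{\theta\gamma}{2r+1+\gamma}\le\frac14 .$$
This yields the following comparison, up to factors $n^{o(1)}$.

| Setting, with $D=n^{o(1)}$ | Previous time | Theorem 1 |
|---|---|---|
| basic setting | $n^{3/2}$ | $n^{81/64}<n^{1.266}$ |
| $r=0$, any $\gamma$ | $nd$ | at most $nd^{17/32}$ |
| any $r\le\frac12$, any $\gamma$ | $nd$ | at most $nd^{17/24}$ |

In the basic setting the exponent stays below $3/2$ for all $D\le n^{0.39}$. The improvement does not rely on these recent multiplication bounds. The proof of Theorem 1 uses only $\omega<5/2$, and the older bound $\omega(1,4,1)\le5.171210$ [13] already gives $O(n^{1.293})$ in the first row.

For the lower bound, a *black-box learner* sees the labels of an arbitrarily large training sample, but not the inputs. It makes at most $q$ adaptive queries to entries $K(x_i,x_j)$. When a test point $x_0$ arrives, it makes at most $p$ further queries, which may involve $x_0$, and then predicts.

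**Theorem 2.** *Let $\eta>0$ be sufficiently small. Suppose a black-box learner has excess risk at most $\eta$ with probability at least $0.9$, for every kernel and distribution satisfying (A) with $R=Q=\sigma=1$ and $|y|\le1$. Then*
$$q+\eta^{-\frac{\gamma}{2r+1}}\,p\ \ge\ c\,\eta^{-1-\frac{2\gamma}{2r+1}}.$$
*In particular, excess risk $O(\varepsilon)$ requires $q+dp=\Omega(nd)$.*

FALKON-BLESS has $q=\tilde O(nd)$ and $p=\tilde O(d)$. It is therefore optimal up to logarithms among black-box learners with $p=o(n)$. This answers the question of [2, 9] in its minimax, random-design form. Theorem 1 goes below this bound by using the coordinates of the inputs.

### Idea of the algorithm

We use features of the form $a_i\otimes a_i'$, where both factors have length $\tilde O(b)$. These features are never written out for the whole sample, and a pass over the data costs one rectangular matrix product. This device is familiar from polynomial evaluation and correlation search [17, 26].

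The difficulty is to find such features without losing statistical accuracy. Localization first reduces the kernel to a few tensor products with $\tilde O(1)$ factors each. The error made by sketching a suffix of these factors is governed by certain partial traces. We show that one operator of small trace on the prefix dominates all of them. We keep its few large directions exactly and carry them on to the next factor, much as in a tensor-train decomposition [19]. On the remaining directions, a short sketch of the suffix suffices.

## 2. Preliminaries

The function $\mathcal N(A,\mu)$ is monotone, concave and subadditive in $A\succeq0$. It does not increase when $A$ is compressed to a subspace, and it is at most $\min(\operatorname{rank}A,\operatorname{tr}A/\mu)$. We also use
$$A\preceq c\mu I\ \Longrightarrow\ \operatorname{tr}A\le(c+1)\mu\,\mathcal N(A,\mu),\tag{1}$$
$$v^\top\mu(XX^\top+\mu)^{-1}v=\min_c\big\{|v-Xc|^2+\mu|c|^2\big\}.\tag{2}$$
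Multiplying or inverting $s\times s$ matrices, or finding a maximal set of independent columns, takes time $O(s^{5/2})$ [12].

"With high probability" (w.h.p.) means with probability $1-\tilde O(n^{-2})$. We invoke only $\tilde O(1)$ such events.

**Lemma 3.** *Let $W_1,\dots,W_N$ be i.i.d. positive operators of trace at most $1$, with expectation $\bar W$ and average $\hat W$. If $\tau\ge n^{-2}$ and $N\ge C\tau^{-1}\log n$, then w.h.p. $\bar W\preceq2\hat W+\tau I$.*

*Proof.* We may assume $\tau\le1$. Let $Y_i=(\bar W+\tau)^{-1/2}W_i(\bar W+\tau)^{-1/2}$. Then
$$0\preceq Y_i\preceq I/\tau,\qquad \mathbb EY_i\preceq I,\qquad \operatorname{tr}\mathbb EY_i\le1/\tau,\qquad \mathbb EY_i^2\preceq\mathbb EY_i/\tau.$$
By the matrix Bernstein inequality with intrinsic dimension [15, 24], the bound $\mathbb EY_1-\frac1N\sum_iY_i\preceq\frac12I$ fails with probability at most $C\tau^{-1}e^{-cN\tau}$. This bound rearranges to the claim. ∎

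The next lemma combines adaptive sampling [8] with the coarse-to-fine schedule of [22].

**Lemma 4.** *Let $\psi_1,\dots,\psi_n$ have norm at most $1$, and let $\Sigma=\frac1n\sum_i\psi_i\psi_i^\top$. Suppose that $n^{-2}\le\mu\le1$, $1\le s\le1/\mu$ and $\mathcal N(\Sigma,\mu)\le s$. Suppose also that any $s\times s$ block of the Gram matrix can be computed in time $\tilde O(s^{5/2})$.*

*Then w.h.p., in time $\tilde O(s^{3/2}/\mu)$, one finds $Z\subset[n]$ with $|Z|=\tilde O(s)$ such that the projection $P$ onto $\operatorname{span}\{\psi_z:z\in Z\}$ satisfies*
$$\Sigma_P:=(I-P)\Sigma(I-P)\preceq\mu I,\qquad \operatorname{tr}\Sigma_P\le2\mu s.$$

*Proof.* Start with $Z=\emptyset$, so that $\Sigma_P\preceq I$. Suppose $\Sigma_P\preceq2\tau I$ with $\mu\le\tau\le1$. Draw $N=\lceil C\tau^{-1}\log n\rceil$ uniform indices. Keep each drawn index $i$ with probability $|\rho_i|^2$, where $\rho_i=(I-P)\psi_i$, and then add all kept indices to $Z$.

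Apply Lemma 3 to $W=\mathbf 1_{\rm kept}\,\rho_i\rho_i^\top/|\rho_i|^2$, whose mean is $\Sigma_P$. The average $\hat W$ vanishes on the orthogonal complement of the new span. Hence the new residual operator is at most $\tau I$.

By (1), the expected number of kept indices is $N\operatorname{tr}\Sigma_P\le3N\tau s$. By Chernoff's bound, $O(s\log n)$ indices are kept w.h.p. The $N$ residual norms are diagonal entries of a Schur complement of the Gram matrix, so computing them costs $\tilde O(s^{3/2}/\mu)$.

After $O(\log n)$ rounds we reach $\tau=\mu$. The trace bound follows from (1). ∎

## 3. Localization

A *product family* consists of vectors
$$\psi_i=\alpha_i\,u_{i1}\otimes\cdots\otimes u_{ik}\qquad(i\le n),$$
where $|\alpha_i|\le1$, the $u_{il}\in\mathbb R^D$ are unit vectors, and $k=\tilde O(1)$. Its normalized Gram matrix is $(\langle\psi_i,\psi_j\rangle/n)_{ij}$.

When $D\le s$, both product families and admissible kernels satisfy the computational hypothesis of Lemma 4. Write $\mathbf K=(K(x_i,x_j)/n)_{ij}$.

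**Lemma 5.** *For an admissible kernel and any inputs, one can w.h.p. construct in time $\tilde O(nD)$ a collection of $L=\tilde O(1)$ product families whose normalized Gram matrices satisfy*
$$\mathbf K\preceq L\sum_{a=1}^LG_a+n^{-2}I,\qquad \mathcal N(G_a,\mu)\le\mathcal N(\mathbf K,\mu)+1\quad(\mu\ge n^{-2}).$$
*The number $L$ depends only on $n$ and the kernel profile.*

*Proof.* An entrywise kernel error of $O(n^{-5})$ changes a normalized Gram matrix by $O(n^{-5})$ in operator norm. For $\mu\ge n^{-2}$, it changes $\mathcal N(\cdot,\mu)$ by $O(n^{-2})$.

*Dot-product kernels.* Truncate the series at degree $O(\log n)$. Each remaining term is a product family whose Gram matrix is at most $\mathbf K$.

*The Gaussian kernel.* Rescale so that $K=e^{-|x-x'|^2/2}$, and put $\Delta=\sqrt{10\log n}$. A Gaussian random projection to dimension $p=O(\log n)$ preserves all pairwise distances within a factor $2$ w.h.p.

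In the projected space, take the $p+1$ cubic grids of side $2\Delta(p+1)$ with shifts $2\Delta t(1,\dots,1)$, for $t=0,\dots,p$, as in [7]. Each coordinate of a point is at distance less than $\Delta$ from the walls of at most one grid. So each point is at distance at least $\Delta$ from all walls of some grid. Call the first such $t$ its *colour*, and its cube in that grid its *cell*.

Points of the same colour in different cells have original distance at least $\Delta$, hence kernel value at most $n^{-5}$. Points in one cell have original distance $O(\log^2n)$. Let $\mathbf K_t$ be the compression of $\mathbf K$ to the points of colour $t$. By Cauchy–Schwarz,
$$\mathbf K\preceq(p+1)\sum_t\mathbf K_t.$$

Choose one data point in each cell, and let $z_i$ be the displacement of $x_i$ from the point chosen in its cell. Within a cell,
$$K(x_i,x_j)=e^{-|z_i|^2/2}e^{-|z_j|^2/2}\sum_{q\ge0}\frac{\langle z_i,z_j\rangle^q}{q!}.$$
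Truncating at degree $O(\log^4n)$ changes this by at most $n^{-5}$.

For each colour $t$ and retained degree $q$, define a product family with weights
$$\alpha_i=\mathbf 1\{i\text{ has colour }t\}\,e^{-|z_i|^2/2}|z_i|^q/\sqrt{q!}\ \le1.$$
Its first $q$ factors equal $z_i/|z_i|$, or any unit vector if $z_i=0$. It has $\lceil\log_2n\rceil$ further factors, each equal to $e_1$ or $e_2$, which spell the index of the cell in binary. These factors make different cells orthogonal.

Thus $\|\sum_qG_{t,q}-\mathbf K_t\|\le n^{-5}$. Both claims follow, since $\mathcal N(\mathbf K_t,\mu)\le\mathcal N(\mathbf K,\mu)$.

*Mixtures.* The mass of $\varpi$ outside $[n^{-C},n^C]$ is $O(n^{-5})$. Split this interval into $O(\log n)$ intervals $[U,2U]$. For every $z\ge0$, the function $t\mapsto e^{-tz}$ is bounded by $1$ on the complex disc with centre and radius $3U/2$. By Cauchy's estimate, its Taylor polynomial of degree $q$ has error at most $3^{-q}$ on $[U,2U]$.

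Gaussian quadrature for $\varpi$ on each interval therefore approximates $K$, uniformly within $O(n^{-5})$, by a positive combination of $O(\log^2n)$ Gaussians with total weight at most $1$. Each weighted term has Gram matrix at most $\mathbf K+O(n^{-5})I$. Apply the Gaussian case to each term, absorbing the square root of its weight into the $\alpha_i$. ∎

## 4. Compressing a product family

A *block of width $B$* is an $n$-row matrix whose $i$-th row is $a_i\otimes a_i'$, where both factors have dimension at most $B$. Only the factors are stored.

Multiplying by a block means computing $(a_i^\top Ya_i')_{i\le n}$ for a coefficient matrix $Y$. Multiplying by its transpose means computing $\sum_iv_ia_ia_i'^\top$. Each operation costs $O(M(n,B))$.

The following proposition is the main step of the paper.

**Proposition 6.** *Let $G$ be the normalized Gram matrix of a product family. Suppose that $\mu\ge n^{-2}$, $D\le s\le1/\mu$ and $\mathcal N(G,\mu)\le s$. Put $B=\sqrt{sD}$ and $J=\lceil\log_4(1/\mu)\rceil$.*

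*In time $\tilde O(M(n,B)+B^3+s^{3/2}/\mu)$ one can construct a random matrix $X$, made of $\tilde O(1)$ blocks of width $\tilde O(B)$ placed side by side, such that*
$$\mathbb E\,XX^\top=JG,\qquad \mathbb E\,G^{1/2}\mu(XX^\top+\mu)^{-1}G^{1/2}\preceq6\mu I.$$
*These statements are conditional on a preprocessing step that succeeds w.h.p.*

The family lies in $E_1\otimes\cdots\otimes E_k$, where $E_l=\mathbb R^D$. Let $\Psi$ have rows $\psi_i^\top/\sqrt n$, so that $G=\Psi\Psi^\top$. Put
$$\Sigma=\Psi^\top\Psi,\qquad \Pi=\Sigma(\Sigma+\mu)^{-1}.$$
Then $0\preceq\Pi\preceq I$ and $\operatorname{tr}\Pi\le s$. Diagonalizing $\Sigma$ gives
$$e^\top\Pi e=\min_{e'}\big\{|e'|^2+\mu^{-1}|\Psi(e-e')|^2\big\},\quad\text{attained at }e'=\Pi e.\tag{3}$$
We write $\operatorname{Tr}_\Lambda$ for the partial trace that removes a set $\Lambda$ of factors. The symbol "$\ge l$" denotes the set $\{l,\dots,k\}$, which is empty when $l=k+1$.

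### 4.1 Sketching a suffix

We use a chain version of the recursive sketches of [1]. Fix $j\le k$ and a width $w\ge16k$. Let $F_{k+1}=\mathbb R$.

For $l=k,k-1,\dots,j+1$, map $E_l\otimes F_{l+1}$ to $F_l=\mathbb R^w$ by a fresh random matrix. Its rows are independent copies of $w^{-1/2}(g\otimes g')^\top$, where $g,g'$ are independent standard Gaussian vectors. Let $S_j$ be the composition of these steps, acting as the identity on the first $j$ factors. Then $\mathbb ES_j^\top S_j=I$.

For tensors $v,f$ and a set $\Lambda$ of factors, reshape $v,f$ into matrices $\mathsf V,\mathsf F$ whose columns are indexed by $\Lambda$. Define
$$q_\Lambda(v,f)=\|\mathsf V^\top\mathsf F\|_F^2=\operatorname{tr}(\mathsf V\mathsf V^\top\mathsf F\mathsf F^\top)=f^\top\big(\operatorname{Tr}_\Lambda(vv^\top)\otimes I\big)f.\tag{4}$$
In particular, $q_\Lambda(v,f)\le|v|^2|f|^2$.

**Lemma 7.** *For all $v,f$,*
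$$\operatorname{Var}\langle S_jv,S_jf\rangle\le\frac6w\Big(\sum_{l=j+1}^kq_{\{l\}}(v,f)+\sum_{l=j+1}^{k+1}q_{\ge l}(v,f)\Big)+\frac{128k^2}{w^2}|v|^2|f|^2 .$$

*Proof.* The inner products after successive steps form a martingale. Let $v',f'$ be the images of $v,f$ just before step $l$.

Write $gg^\top=I+\Omega$ and $g'g'^\top=I+\Omega'$. The three terms in
$$gg^\top\otimes g'g'^\top-I=\Omega\otimes I+I\otimes\Omega'+\Omega\otimes\Omega'$$
are centred and uncorrelated. Viewed as vectors, $\Omega$ and $\Omega'$ have covariance at most $2I$, and $\Omega\otimes\Omega'$ has covariance at most $4I$. The conditional variance at step $l$ is therefore at most
$$w^{-1}\big(2q_{E_l}+2q_{F_{l+1}}+4q_{E_l\otimes F_{l+1}}\big)(v',f').\tag{5}$$

This is at most $(8/w)|v'|^2|f'|^2$. Taking $f=v$ shows that $\mathbb E|v'|^4\le(1+8/w)^k|v|^4\le2|v|^4$. Sum over the steps and use Cauchy–Schwarz. For any initial sequence $S'$ of steps, and any space of untouched factors, this gives the crude bound
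$$\operatorname{Var}\langle S'v,S'f\rangle\le\zeta|v|^2|f|^2,\qquad\zeta=16k/w.\tag{6}$$

We now use (6) to bound the expectation of each term in (5).

For the first term, slice $v$ and $f$ along a basis of $E_l$. The earlier steps act on each slice separately, and
$$q_{E_l}(v',f')=\sum_{a,c}\langle S'v_a,S'f_c\rangle^2.$$
By (6), its mean is at most $q_{\{l\}}(v,f)+\zeta|v|^2|f|^2$.

For either of the other two sets, slice along a basis of its complement, which the earlier steps do not touch. The term then equals
$$\sum_{a,c}\langle S'v_a,S'v_c\rangle\langle S'f_a,S'f_c\rangle .$$
The products of the means sum to $q_{\ge l+1}(v,f)$ or $q_{\ge l}(v,f)$, respectively. By (6), the covariances sum to at most $\zeta(\sum_a|v_a||f_a|)^2\le\zeta|v|^2|f|^2$.

Summing (5) over $l$ proves the lemma. ∎

### 4.2 Controlling the partial traces

Apply Lemma 4 to the family, obtaining $Z$ and $P$.

Fix $j<l\le k+1$, and call $j+1,\dots,l-1$ the *middle* factors. Up to reordering, $\psi_i=\psi_i'\otimes u_i^{\rm mid}$ with $|u_i^{\rm mid}|=1$. Let $P'$ project onto $\operatorname{span}\{\psi_z':z\in Z\}$, and put
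$$\rho_i=(I-P')\psi_i',\qquad \Theta=P'+\frac1{n\mu}\sum_i\rho_i\rho_i^\top,\qquad \Gamma_{j,l}=\operatorname{Tr}_{\ge l}\Theta .$$
The operator $\Gamma_{j,l}$ acts on the first $j$ factors only.

The next lemma uses the fact that the data are product vectors, in the spirit of the reduction criterion for separable states [11].

**Lemma 8.** *We have $\operatorname{Tr}_{\ge l}\Pi\preceq\Gamma_{j,l}\otimes I_{\rm mid}$ and $\operatorname{tr}\Gamma_{j,l}\le|Z|+2s$.*

*Proof.* Take $e'=(P'\otimes I_{\rm mid})e$ in (3). Since $u_i^{\rm mid}u_i^{{\rm mid}\top}\preceq I$,
$$e^\top\Pi e\le e^\top(P'\otimes I)e+\frac1{n\mu}\sum_i\langle e,\rho_i\otimes u_i^{\rm mid}\rangle^2\le e^\top(\Theta\otimes I_{\rm mid})e.$$
Partial traces preserve order, so the first claim follows.

For the second claim, contract $(I-P)\psi_i$ with the unit vector $u_i^{\rm mid}$. This does not increase the norm, and the result is $\psi_i'$ minus a linear combination of the $\psi_z'$. Hence $|\rho_i|\le|(I-P)\psi_i|$. Lemma 4 now gives $\frac1n\sum_i|\rho_i|^2\le2\mu s$. ∎

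To compute with these operators, replace the average over $i$ in $\Theta$ by an average over $\lceil C\mu^{-1}\log n\rceil$ uniform indices. Call the results $\hat\Theta$ and $\hat\Gamma_{j,l}$. Put
$$\Gamma_j=\sum_{l=j+1}^{k+1}\Gamma_{j,l},\qquad \hat\Gamma_j=\sum_{l=j+1}^{k+1}\hat\Gamma_{j,l}.$$
Apply Lemma 3 to $\operatorname{Tr}_{\ge l}(\rho_i\rho_i^\top)$, and the scalar Chernoff bound to $|\rho_i|^2$. W.h.p., for every $j$,
$$\Gamma_j\preceq2\hat\Gamma_j+kI,\qquad \operatorname{tr}\hat\Gamma_j=\tilde O(s).\tag{7}$$

### 4.3 Removing the large directions

Let $m=\lceil\sqrt{s/D}\rceil$. Then $mD\le2B\le2s$ and $s/m\le B$. Starting from $H_0=\mathbb R$, we construct orthogonal splittings
$$U_j:=H_{j-1}\otimes E_j=H_j\oplus V_j,\qquad\dim H_j\le m.$$
For $j=k$ we take $H_k=0$.

For $j<k$, use a Cholesky factorization to write the compression of $\hat\Gamma_j$ to $U_j$ as $\sum_tc_tc_t^\top$. Draw $m$ of the vectors $c_t$ independently, with probabilities proportional to $|c_t|^2$, and let $H_j$ be their span. If the compression is zero, take $H_j=0$.

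Apply Lemma 3 to $c_tc_t^\top/|c_t|^2$ with $\tau=C\log n/m$. Together with (7), it gives w.h.p.
$$v^\top\Gamma_jv\le\tilde O(B)\,|v|^2\qquad(v\in V_j,\ j<k).\tag{8}$$
The splittings telescope to an orthogonal decomposition
$$E_1\otimes\cdots\otimes E_k=\bigoplus_{j=1}^kV_j\otimes E_{j+1}\otimes\cdots\otimes E_k.\tag{9}$$
This completes the preprocessing. We now bound its cost.

For every $i$, we maintain the coordinates of the projection onto $U_j$ of the prefix
$$\psi_i^{\le j}=\alpha_iu_{i1}\otimes\cdots\otimes u_{ij}.$$
Projecting these $n$ vectors onto $H_j$ and $V_j$ costs $O(M(n,B))$. Tensoring the $H_j$ coordinates with $u_{i,j+1}$ gives the $U_{j+1}$ coordinates. Factorization and orthonormalization inside $U_j$ cost $O(B^3)$.

It remains to compute the compression of $\hat\Gamma_{j,l}$. Each $\rho_i$ is $\psi_i'$ minus a combination of the $\psi_z'$. So
$$\hat\Theta=\sum_{i,i'}c_{ii'}\psi_i'\psi_{i'}'^\top,$$
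where $i,i'$ range over $Z$ and the sampled indices. The coefficient $c_{ii'}$ vanishes unless $i=i'$ or one of the two indices lies in $Z$. These coefficients are computed from the Gram blocks that involve $Z$. Moreover,
$$\hat\Gamma_{j,l}=\sum_{i,i'}c_{ii'}\Big(\prod_{t\ge l}\langle u_{it},u_{i't}\rangle\Big)\psi_i^{\le j}\big(\psi_{i'}^{\le j}\big)^\top .$$
To compress this operator, substitute the stored $U_j$ coordinates for the prefixes. Every matrix product involved has one dimension $\tilde O(1/\mu)$ and two dimensions $\tilde O(s)$. The total cost is $\tilde O(s^{3/2}/\mu)$.

### 4.4 One sketch

Write $f=\sum_jf^{(j)}$ according to (9). Define $Sf=(S_jf^{(j)})_{j\le k}$, using independent sketches $S_j$. The last one, $S_k$, is the identity. Then $\mathbb ES^\top S=I$.

The $j$-th component of $S\psi_i$ is the $V_j$ projection of the prefix, tensored with the sketch of the suffix. Hence $\Psi S^\top$ consists of $k$ blocks of width at most $\max(mD,w)$. On a product vector, a sketching step is the entrywise product of two Gaussian matrix–vector products. So for $w\ge D$, all the blocks can be computed in time $\tilde O(M(n,w)+M(n,B))$.

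We claim that for a suitable $w=\tilde O(B)$,
$$\mathbb E\,e^\top\Pi e\le\tfrac14|f|^2\qquad\text{for every }f,\text{ where }e=(I-S^\top S)f.\tag{10}$$

Indeed, $e=\sum_{j<k}e^{(j)}$, where the vectors $e^{(j)}=(I-S_j^\top S_j)f^{(j)}$ are independent and centred. Write $\Pi=\sum_tv_tv_t^\top$. Then
$$\mathbb E\,e^{(j)\top}\Pi e^{(j)}=\sum_t\operatorname{Var}\langle S_jv_t,S_jf^{(j)}\rangle .$$
Apply Lemma 7 and (4). For the singletons, $\Pi\preceq I$ gives $\operatorname{Tr}_{\{l\}}\Pi\preceq DI$. By Lemma 8, the suffixes together contribute at most $f^{(j)\top}(\Gamma_j\otimes I)f^{(j)}$, which is bounded by (8). Therefore
$$\mathbb E\,e^{(j)\top}\Pi e^{(j)}\le\Big(\frac{6kD+\tilde O(B)}{w}+\frac{128k^2s}{w^2}\Big)|f^{(j)}|^2 .$$
Since $D\le B$ and $\sqrt s\le B$, some $w=\tilde O(B)$ makes the bracket at most $\frac14$. Summing over $j$ proves (10).

### 4.5 Proof of Proposition 6

Take independent copies $S^{(1)},\dots,S^{(J)}$ of $S$, and let
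$$X=[\Psi S^{(1)\top},\dots,\Psi S^{(J)\top}].$$
Then $\mathbb EXX^\top=JG$, and the time bound has been proved above.

For the second estimate, we let each sketch correct the error of the preceding one. Given $f_0=f$, define
$$c_t=S^{(t)}f_{t-1},\qquad e_t=f_{t-1}-S^{(t)\top}c_t,\qquad f_t=\Pi e_t.$$
By (3), (10) and induction,
$$\mathbb E\big[|f_t|^2+\mu^{-1}|\Psi(I-\Pi)e_t|^2\big]\le4^{-t}|f|^2.$$
With $c=(c_1,\dots,c_J)$, telescoping gives
$$\Psi f-Xc=\Psi f_J+\sum_{t=1}^J\Psi(I-\Pi)e_t.$$
Since $\|\Psi\|\le1$ and $4^{-J}\le\mu$, Minkowski's inequality yields $\mathbb E|\Psi f-Xc|^2\le4\mu|f|^2$. Also $\mathbb E|c|^2=\sum_t\mathbb E|f_{t-1}|^2\le\frac43|f|^2$.

By (2),
$$\mathbb E\,\Psi^\top\mu(XX^\top+\mu)^{-1}\Psi\preceq6\mu I.$$
This is equivalent to the stated inequality, because $\Psi\Psi^\top=G$. ∎

## 5. Proof of Theorem 1

Define $\Phi:\mathcal H\to\mathbb R^n$ by $\Phi f=(f(x_i)/\sqrt n)_i$. Then $\mathbf K=\Phi\Phi^\top$, and $\hat T=\Phi^\top\Phi$ is the empirical covariance operator. Write
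$$\mathbf y=(y_i/\sqrt n)_i=\Phi f_*+\xi.$$
Given the inputs, $\xi$ is centred with covariance at most $(\sigma^2/n)I$. We use the norm $\|f\|_\lambda^2=|\Phi f|^2+\lambda\|f\|_{\mathcal H}^2$.

### 5.1 Parameters and algorithm

With $L$ from Lemma 5 and a large constant $C_1$, put
$$\lambda_1=b^{-1/\gamma},\qquad\tau=\lambda_1^{2r},\qquad\mu=\frac{\varepsilon}{L^2\tau},\qquad s=\min(C_1\mu^{-\gamma},1/\mu).$$
We have $\max(D,\sqrt d)\le b\le d$. Consequently $n^{-2}\le\mu\le\lambda\le\lambda_1$ and $s\ge d$.

The identity $b^{2r+2}=Dd^{2r+1}$ gives
$$s=\tilde O(d^{2r+1}b^{-2r})=\tilde O(b^2/D).$$
Since $\gamma\le1$, we also have $1/\mu\le L^2(n/d)b^{-2r}$. Hence $s/\mu=\tilde O(n(d/b^2)^{2r})=\tilde O(n)$. It follows that
$$\sqrt{sD}=\tilde O(b),\qquad s^{3/2}/\mu=\tilde O(nb),\qquad b^3\le nb,\qquad b^2/\varepsilon\le nb.\tag{11}$$

Jensen's inequality gives $\mathbb E\mathcal N(\hat T,t)\le\mathcal N(T,t)$. By Markov's inequality and Lemma 3, with probability at least $1-\delta/4$ the inputs satisfy
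$$T\preceq2\hat T+\lambda I,\qquad\mathcal N(\hat T,t)+1\le C_1t^{-\gamma}\quad(t\in\{\mu,\lambda,\lambda_1\}).\tag{12}$$
Fix such inputs. The algorithm has four steps.

1. **Choose centres.** Apply Lemma 4 to the vectors $\varphi(x_i)$ at levels $\lambda$ and $\lambda_1$. This gives projections $P$ and $P_1$, with $\tilde O(d)$ and $\tilde O(b)$ centres. Form the $n\times\tilde O(b)$ Nyström feature matrix $X_0$ with $X_0X_0^\top=\Phi P_1\Phi^\top$.
2. **Build features.** Apply Lemma 5. Then apply Proposition 6 with parameters $(\mu,s)$ to each product family, obtaining $X_1,\dots,X_L$. Put $X=[\tau^{-1/2}X_0,X_1,\dots,X_L]$.
3. **Denoise the labels.** Approximately minimize $|Xc-\mathbf y|^2+\mu|c|^2$, and put $g=Xc$.
4. **Refit on a subsample.** Draw $N=\tilde O(1/\mu)$ uniform indices $i_1,\dots,i_N$, and return
$$\hat f=\operatorname*{argmin}_{f\in\operatorname{ran}P}\ \frac1N\sum_{t=1}^N\big(f(x_{i_t})-\sqrt n\,g_{i_t}\big)^2+\lambda\|f\|_{\mathcal H}^2.$$

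From now on we also condition on successful outcomes of Lemmas 4 and 5 and of the preprocessing in Proposition 6.

The exact minimizer in Step 3 would give $g=A\mathbf y$, where
$$A=XX^\top(XX^\top+\mu)^{-1}.$$
The matrix $A$ is independent of $\xi$ and satisfies $0\preceq A\preceq I$.

### 5.2 Running time

Steps 1 and 2 cost $\tilde O(M(n,b))$ by (11). Solving the normal equations in Step 4 costs $\tilde O(d^{3/2}/\mu)=\tilde O(nb)$.

For Step 3 we use the variance-reduced gradient method of Xiao and Zhang [28]. Their result concerns a $\mu$-strongly convex average of $n$ convex functions with mean smoothness constant $\bar L$. One stage consists of one full gradient and $O(\bar L/\mu)$ stochastic steps, sampled in proportion to smoothness. Each stage reduces the expected optimality gap by a constant factor.

Apply this to the functions $\frac n2(X_{i\cdot}c-\mathbf y_i)^2+\frac\mu2|c|^2$. Their smoothness constants can be read off from the stored factors, and $\bar L=\|X\|_F^2+\mu$. We have $\mathbb E\|X\|_F^2\le1/\tau+LJ$. So with probability at least $1-\delta/4$,
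$$\bar L/\mu=\tilde O(1/(\tau\mu))=\tilde O(1/\varepsilon).$$

A full gradient costs $\tilde O(M(n,b))$ by the block structure. A stochastic step costs $\tilde O(b^2)$, the number of columns of $X$. By (11), one stage therefore costs $\tilde O(M(n,b))$.

The optimality gap is at least $\frac12|Xc-A\mathbf y|^2$, and at $c=0$ it is at most $\frac12|\mathbf y|^2$. After $O(\log n)$ stages,
$$\mathbb E|g-A\mathbf y|^2\le\mathbb E|\mathbf y|^2/n=O(\varepsilon).\tag{13}$$

### 5.3 Bias and variance of the denoiser

By (12) and Lemma 4, $\|(I-P_1)T^{1/2}\|^2\le3\lambda_1$ and $\|(I-P)T^{1/2}\|^2\le3\lambda$. The Cordes inequality states that $\|U^tV^t\|\le\|UV\|^t$ for positive operators $U,V$ and $0\le t\le1$. With $t=2r$, it gives
$$\|(I-P_1)f_*\|_{\mathcal H}^2\le3R^2\tau,\qquad\|(I-P)f_*\|_{\mathcal H}^2\le3R^2\lambda^{2r}.\tag{14}$$

Let $W=\mathbb E(I-A)\preceq I$. For each $a\ge1$, we have $I-A\preceq\mu(X_aX_a^\top+\mu)^{-1}$. Proposition 6 thus gives $\|W^{1/2}G_aW^{1/2}\|\le6\mu$. By Lemma 5,
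$$\|W^{1/2}\Phi\|^2=\|W^{1/2}\mathbf KW^{1/2}\|\le6L^2\mu+n^{-2}\le7L^2\mu .$$
With (14), this yields $|W^{1/2}\Phi(I-P_1)f_*|^2\le21R^2\varepsilon$.

The vector $\Phi P_1f_*$ equals $\tau^{-1/2}X_0c$ for some $c$ with $|c|^2\le\tau R^2$. By (2), $|W^{1/2}\Phi P_1f_*|^2\le\mu\tau R^2\le R^2\varepsilon$. Since $(I-A)^2\preceq I-A$, these two bounds give
$$\mathbb E|(I-A)\Phi f_*|^2=O(\varepsilon).\tag{15}$$

Subadditivity and concavity of $\mathcal N$ give $\mathbb E\operatorname{tr}A\le\operatorname{rank}X_0+LJs=\tilde O(s)$. Therefore
$$\mathbb E|A\xi|^2=\tilde O(s/n).\tag{16}$$
This variance may exceed $\varepsilon$. Step 4 removes the excess.

### 5.4 The refit

We first analyse a refit on all $n$ points. Define the linear map
$$\mathcal Rv=\operatorname*{argmin}_{f\in\operatorname{ran}P}\big\{|\Phi f-v|^2+\lambda\|f\|^2_{\mathcal H}\big\}=(P\hat TP+\lambda)^{-1}P\Phi^\top v.$$
Then $\|\mathcal Rv\|_\lambda^2=v^\top\Xi v$, where $\Xi=\Phi\mathcal R$. This matrix satisfies $0\preceq\Xi\preceq I$ and $\operatorname{tr}\Xi\le\mathcal N(\hat T,\lambda)=O(d)$.

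Let $f_\lambda=\hat T(\hat T+\lambda)^{-1}f_*$. Completing the square shows that $\mathcal R\Phi f_*$ is the point of $\operatorname{ran}P$ closest to $f_\lambda$ in $\|\cdot\|_\lambda$. Comparing it with $Pf_*$ gives
$$\|\mathcal R\Phi f_*-f_*\|_\lambda\le2\|f_\lambda-f_*\|_\lambda+\|(I-P)f_*\|_\lambda .$$
By (12) and $r\le\frac12$,
$$\|f_\lambda-f_*\|_\lambda^2=\lambda^2\langle f_*,(\hat T+\lambda)^{-1}f_*\rangle\le2\lambda^2\langle f_*,(T+\lambda)^{-1}f_*\rangle\le2R^2\varepsilon.$$
By Lemma 4 and (14),
$$\|(I-P)f_*\|_\lambda^2\le2\lambda\|(I-P)f_*\|_{\mathcal H}^2\le6R^2\varepsilon.$$

Put $h=\mathcal Rg$, and decompose
$$h-f_*=(\mathcal R\Phi f_*-f_*)-\mathcal R(I-A)\Phi f_*+\mathcal R(g-A\mathbf y)+\mathcal RA\xi .$$
The first term has just been bounded. The second and third are controlled by (15) and (13), since $\Xi\preceq I$. For the last term,
$$\mathbb E\|\mathcal RA\xi\|_\lambda^2\le\frac{\sigma^2}n\,\mathbb E\operatorname{tr}(A\Xi A)\le\frac{\sigma^2}n\operatorname{tr}\Xi=O(\varepsilon).$$
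This proves the first estimate below. The second follows from the first together with (13), (15), (16) and $\varepsilon\le s/n$:
$$\mathbb E\|h-f_*\|_\lambda^2=O(\varepsilon),\qquad\mathbb E|g-\Phi h|^2\le L_1s/n.\tag{17}$$
Here $L_1=\tilde O(1)$ is deterministic.

Now choose $N=\lceil(L_1+C\log n)/\mu\rceil$. Let $\tilde T$ be the empirical covariance operator of the subsample. By Lemma 3, the event
$$\mathcal E=\{\hat T+\lambda\preceq2(\tilde T+\lambda)\}$$
holds w.h.p. The normal equations give $\hat f-h=(P\tilde TP+\lambda)^{-1}z$, where
$$z=\frac1N\sum_tP\varphi(x_{i_t})\big(\sqrt n\,g_{i_t}-h(x_{i_t})\big)-\lambda h.$$

Given $g$, the mean of $z$ is $P\Phi^\top(g-\Phi h)-\lambda h=0$. Its second moment is therefore at most $|g-\Phi h|^2/N$. On $\mathcal E$ we have $\|\hat f-h\|_\lambda^2\le2\|z\|_{\mathcal H}^2/\lambda$. Hence
$$\mathbb E\big[\mathbf 1_{\mathcal E}\|\hat f-h\|_\lambda^2\big]\le\frac{2s\mu}{n\lambda}\le\frac{2C_1\mu^{1-\gamma}}{n\lambda}\le\frac{2C_1d}n=O(\varepsilon).$$

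Finally, (12) implies $\|f\|^2_{L^2(\nu)}\le2\|f\|_\lambda^2$ for all $f\in\mathcal H$. Combine the last display with (17) and apply Markov's inequality at level $\delta/4$. The failure probabilities sum to at most $3\delta/4+o(1)$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Like [9], we use an equality kernel on hidden clusters. The argument bounds how much the labels can reveal about $f_*$ when few points have been matched to clusters.

**The instances.** Put $a^2=10\eta\le\frac14$, $t=a^{2/(2r+1)}$ and $m=\lfloor t^{-\gamma}/2\rfloor$. Inputs $x=(z,s)$ are uniform on $[m]\times\{\pm1\}$. The kernel is
$$K(x,x')=2mt\,\mathbf 1\{x=x'\}\le1.$$
For $\vartheta\in\{\pm1\}^m$, let $f_*(z,s)=as\vartheta_z$, and let $y\in\{\pm1\}$ have conditional mean $f_*$.

Here $T=tI$ on a space of dimension $2m$. So $\mathcal N(T,\mu)\le2m(t/\mu)^\gamma\le\mu^{-\gamma}$ and $\|T^{-r}f_*\|_{\mathcal H}^2=a^2/t^{2r+1}=1$. Thus (A) holds.

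Draw $\vartheta$ uniformly. Then $\vartheta$, the $z_i$ and the $y_i$ are all independent. Given them, the training signs $s_i$ are independent, with
$$\Pr(s_i=y_i\vartheta_{z_i})=(1+a)/2.$$

**A stronger oracle.** Diagonal queries carry no information. On a query $(i,j)$ with $i\ne j$, let the oracle report whether $z_i=z_j$. If they are equal, it *exposes* both points, meaning that it reveals $(z_i,s_i)$ and $(z_j,s_j)$.

The oracle also exposes any point that has taken part in $\lceil m/4\rceil$ queries within the current phase, training or testing. The test point is exposed on arrival. The answers of this oracle determine all the queried kernel values.

An unexposed point $i$ has taken part in fewer than $m/2$ queries, all answered negatively. Condition on the transcript, the labels, $\vartheta$, the learner's randomness and all other $z_j$. Then $z_i$ is uniform on the values not excluded by these answers, and there are more than $m/2$ such values. So a query with an unexposed endpoint is positive with probability at most $2/m$.

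A phase with at most $u$ queries therefore exposes, in expectation, at most $4u/m$ training points through positive answers. It exposes at most $8u/m$ through the counting rule.

Let $V$ be the number of exposed training points with $z_i=z_0$. Since $z_0$ is uniform and independent of the training phase,
$$\mathbb EV\le\frac{12q}{m^2}+\frac{12p}m.\tag{18}$$

**Information.** Condition on $x_0$, all the $z_i$ and $y_i$, the learner's randomness, and all coordinates of $\vartheta$ except $\vartheta_{z_0}$. Let $\mathbb P_\pm$ be the laws of the transcript when $\vartheta_{z_0}=\pm1$.

The transcript is a function of the successively revealed signs. Only the $V$ signs with $z_i=z_0$ have different laws under $\mathbb P_+$ and $\mathbb P_-$. Each contributes relative entropy $a\log\frac{1+a}{1-a}\le3a^2$. By the chain rule,
$$\mathrm{KL}(\mathbb P_\pm\|\mathbb P_\mp)\le3a^2\,\mathbb E_\pm V.$$
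By the inequalities of Pinsker and Jensen, every guess of the sign of $f_*(x_0)$ is wrong with probability at least
$$\tfrac12\Big(1-\sqrt{\tfrac32a^2\,\mathbb EV}\Big).$$

A prediction with the wrong sign has squared error at least $a^2$. So the sign of the learner's prediction is wrong with probability at most $0.1+\eta/a^2=0.2$. It follows that $a^2\,\mathbb EV\ge0.24$. By (18),
$$q+mp\ge\frac{m^2}{50a^2}.$$
Since $m\asymp\eta^{-\gamma/(2r+1)}$ and $a^2=10\eta$, this is the stated bound. For $\eta\asymp\varepsilon$ we have $m\asymp d$ and $m^2/a^2\asymp nd$. ∎

## 7. Scope

Theorem 1 is an asymptotic statement in exact arithmetic. Its logarithmic factors are large, and we make no claim about numerical stability or practical speed.

In the basic setting, our method stores about $n^{1/4}$ numbers per sample. Faster matrix multiplication alone therefore cannot take it below $n^{5/4}$. We do not know whether the minimax rate can be attained in time $n^{1+o(1)}$ in every dimension $D=n^{o(1)}$.
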